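\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the exact value of the Erd\H{o}s--Graham--Selfridge function
for almost all integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Let $t_n$ be the least $t$ such that $n$ times the product of a subset of
$\{n+1,\dots,n+t\}$ is a square. For almost all $n$, we prove that $n+t_n$ is
the next integer with the same largest prime factor as $n$.
\end{center}

\section{The main theorem and an outline of its proof}

For $n\ge1$, let
$$
t_n=\min\Bigl\{t\ge0 \Bigm| n\prod_{m\in S}m \text{ is a square for some }
S\subset\{n+1,\dots,n+t\}\Bigr\}.
$$
Erd\H{o}s, Graham and Selfridge asked for the value of $t_n$
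\cite[Problem B30]{guy}. Write $P(n)$ for the largest prime factor of $n$, with
$P(1)=1$, and put
$$
n^*=\min\{m>n\mid P(m)=P(n)\}\qquad(n\ge2).
$$
Let $\rho$ be Dickman's function. All densities below are natural densities.

\begin{theo}\label{main}
(i) We have
$$
t_n=n^*-n
$$
for all but $O\bigl(x/(\log x)^{1/8}\bigr)$ integers $n\le x$.

(ii) The set of $n$ such that $t_n=P(n)$ has density
$$
\delta=\int_0^\infty\frac{\rho(v)^2}{1+v}\,dv\approx0.88 .
$$

(iii) For integers $k\ge2$, the lower and upper densities of the set of $n$ such
that $t_n>kP(n)$ are both of exact order $1/(k\log k)$.
\end{theo}

The map $n\mapsto n^*$ is injective, and
$$
\kappa(n)=\frac{n^*-n}{P(n)}
$$
is a positive integer. It is enough to prove the three statements below.

\begin{prop}\label{three}
(i) We have $t_n\ge n^*-n$ for all but $O\bigl(x/(\log x)^{1/7}\bigr)$ integers
$n\le x$.

(ii) We have $t_n\le n^*-n$ for all but $O\bigl(x/(\log x)^{1/8}\bigr)$ integers
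$n\le x$.

(iii) The set $\{\kappa=1\}$ has density $\delta$. For $k\ge2$, the lower and
upper densities of $\{\kappa>k\}$ are $\asymp1/(k\log k)$.
\end{prop}

Granville and Selfridge \cite[Corollary 1]{gs} proved that $t_n=P(n)$ whenever
$P(n)>\sqrt{2n}+1$. Such integers have $\kappa(n)=1$, so their result gives the
inequalities in \textit{(i)} and \textit{(ii)} on a set of density $\log2$. Bui,
Pratt and Zaharescu \cite{bpz} proved that $\log t_n/\log n$ has the same
limiting distribution as $\log P(n)/\log n$. They count the square products in
an interval by linear algebra over $\mathbb F_2$. This controls the size of
$t_n$ for most $n$, but does not give its value. We work in the same vector
space.

For \textit{(i)}, we construct a completely multiplicative function equal to
$-1$ at $n$ and to $1$ at every integer strictly between $n$ and $n^*$. Its
values are adjusted at primes that divide a single term of the block, as
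Balazard and Vel\'asquez Casta\~n\'on do for blocks of fixed length in
\cite[\S4]{bv}.

The main point is \textit{(ii)}, where the primes dividing $nn^*$ have to be
cancelled using integers between $n$ and $n^*$. The largest prime usually occurs
exactly twice. For primes of intermediate size we use smooth numbers in short
intervals. (A positive integer $m$ is \emph{$z$-smooth} if $P(m)\le z$.) The
following statement is contained in Theorem 5.7 of Hildebrand and Tenenbaum
\cite{ht}, which refines work of Friedlander and Lagarias \cite{fl}.
\begin{quote}
\textit{Fix $\varepsilon>0$. Suppose that
$Y\ge\exp\bigl((\log X)^{5/6+\varepsilon}\bigr)$ and
$Y\exp\bigl((\log X)^{1/6}\bigr)\le Z\le X$. Then the set of real $\xi\in[1,X]$
for which $(\xi,\xi+Z]$ contains no $Y$-smooth integer has measure
$\ll_\varepsilon X\exp\bigl(-(\log X)^{1/6-\varepsilon}\bigr)$.}
\end{quote}

This leaves a product of small primes, to which such results do not apply. We
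treat it by a nesting argument. If the product cannot be cancelled, then a
certain space of small dimension grows when $n$ and $n^*$ are added to the
interval $(n,n^*)$. The exceptional $n$ therefore split into a few sets on which
$n\mapsto n^*$ is increasing, and we show that such sets are thin. Points
\textit{(i)} and \textit{(ii)} are proved in \S\S\ref{s2}, \ref{s3} and
\ref{s4}.

Point \textit{(iii)}, proved in \S\ref{s5}, rests on a theorem of
Ter\"av\"ainen. Let $s_z$ be the indicator function of the $z$-smooth integers.
\begin{quote}
\textit{Fix an integer $h\ge1$ and real numbers $0<\alpha<\beta$. As
$X\to\infty$, uniformly for $\alpha\le\log X/\log z\le\beta$,}
\begin{equation}\label{tera}
\frac1{\log\log X}\sum_{X/\log X<m\le X}\frac{s_z(m)s_z(m+h)}m
=\rho\Bigl(\frac{\log X}{\log z}\Bigr)^2+o(1).
\end{equation}
\end{quote}
This is \cite[Theorem 1.4]{ter} with $g_1=g_2=s_z$ and $\omega(X)=\log X$. The
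hypothesis of that theorem is the classical equidistribution of $s_z$, for $z$
in this range, among the residue classes to any fixed modulus. Logarithmic
averages suffice for our natural densities, because summing over the largest
prime factor produces logarithmic weights.

Two questions are left open. We do not obtain the density of the set where
$t_n=jP(n)$ for $j\ge2$; our method would need \eqref{tera} with $j+1$ factors.
Nor do we determine $t_n$ for every $n$. In particular, we make no progress on
the conjecture of \cite{bpz} that $t_n\ge(\log n)^{1-o(1)}$ for non-square $n$.

\section{Integers with the same largest prime factor}\label{s2}

The letters $p$ and $q$ denote primes. Let $x$ be large, and put
$$
L=\log x,\quad K=L^{1/2},\quad Y=\exp(L^{6/7}),\quad H=\lfloor Y^2\rfloor,\quad
y=\exp(L/\log L).
$$
Every fixed power of $L$ is $o(Y)$, and every fixed power of $Y$ is $o(y)$. We
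shall use two consequences of Mertens' theorem, valid for $a,b\ge2$:
\begin{equation}\label{mertens}
\sum_{a\le q\le ab}\frac1q\ll\frac{\log b}{\log a},\qquad
\sum_{p>a}\frac1{p\log p}\ll\frac1{\log a}.
\end{equation}
Let $\A$ be the set of $n\le x$ such that
$$
y<P(n)\le x/H^3,\qquad P(n)^2\nmid n,\qquad \kappa(n)\le K .
$$
For $n\in\A$ we have $n^*\le n+KP(n)\le2x$.

\begin{prop}\label{chains}
(i) All but $O(xL^{-1/7})$ integers $n\le x$ belong to $\A$.

(ii) Suppose that $\B\subset\A$ is a union of at most $Y$ sets on each of which
$n\mapsto n^*$ is increasing. Then $|\B|\ll x/Y$.
\end{prop}

\begin{proof}
\textit{(i)} The number of $x^{1/u}$-smooth integers up to $x$ is
$O(xe^{-u/2})$ when $x^{1/u}\ge2$ and $u\ge1$ \cite[Chapter III.5]{ten}. Hence
$O(xL^{-1/2})$ integers $n\le x$ have $P(n)\le y$. By \eqref{mertens}, the
number with $P(n)>x/H^3$ is $\ll x(\log H)/L\ll xL^{-1/7}$. The number divisible
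by the square of a prime $p>y$ is $O(x/y)$.

For a given $p$, the intervals $[n,n^*)$ with $P(n)=p$ are disjoint. So at most
$x/(Kp)+1$ of them have $n\le x$ and length greater than $Kp$. Summing over
$p\le x$, we find that $O(xL^{-1/2}\log L)$ integers $n\le x$ have
$\kappa(n)>K$.

\textit{(ii)} Call $n\in\A$ \emph{crowded} if there is $m\in\A$ such that
$$
a=m-n\quad\text{and}\quad b=m^*-n^*
$$
both lie in $[1,H]$. Suppose that $n_1<\dots<n_r$ are in $\A$ and
$n_1^*<\dots<n_r^*$. Both sequences lie in $[1,2x]$, so each has at most $2x/H$
gaps greater than $H$. Thus all but at most $1+4x/H$ of the $n_i$ are crowded.
It follows that $\B$ has $O(x/Y)$ elements which are not crowded.

Now let $n$ be crowded, and put $p=P(n)$ and $q=P(m)$. We have $q\ne p$, since
$0<a<p$. The relation
$$
\kappa(m)\,q=\kappa(n)\,p+b-a
$$
shows that $q$ is determined by $p$ and the quadruple
$(a,b,\kappa(n),\kappa(m))$. There are at most $H^2K^2$ such quadruples. Once
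these data are fixed, the conditions $p\mid n$ and $q\mid n+a$ place $n$ in one
residue class modulo $pq$, where $q>y$. The number of crowded integers is
therefore at most
$$
H^2K^2\sum_{p\le x/H^3}\Bigl(\frac{x}{py}+1\Bigr)
\ll\frac{xH^2L\log L}{y}+\frac{xL}{H}\ll\frac xY .
$$
This proves \textit{(ii)}.
\end{proof}

\section{Prescribed signs between $n$ and $n^*$}\label{s3}

We prove Proposition \ref{three}, \textit{(i)}. By Proposition \ref{chains},
\textit{(i)}, we may assume that $n\in\A$. Put $p=P(n)$.

Discard $n$ if, for some $1\le j\le K$, the integer $n+jp$ is divisible by a
prime $q\in(p,Kp]$ or by the square of a prime $q>p$. In that case $n+jp$ is a
multiple of $pq$ or of $pq^2$, and it is at most $2x$. By \eqref{mertens}, the
number of discarded integers is at most
$$
2Kx\sum_{p>y}\frac1p\Bigl(\sum_{p<q\le Kp}\frac1q+\sum_{q>p}\frac1{q^2}\Bigr)
\ll\frac{xK\log K}{\log y}\ll xL^{-1/2}(\log L)^2 .
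$$

Suppose that $n$ has not been discarded. For $0<j<\kappa(n)$, put
$q_j=P(n+jp)$, and let $e_j$ be the exponent of $p$ in $n+jp$. The definition of
$n^*$ gives $q_j>p$. Hence $q_j>Kp\ge n^*-n$, and $q_j^2\nmid n+jp$. In
particular, $q_j$ divides no other integer of $[n,n^*]$, and the $q_j$ are
distinct. Define a completely multiplicative function $\chi$ by
$$
\chi(p)=-1,\qquad \chi(q_j)=(-1)^{e_j}\quad(0<j<\kappa(n)),
$$
and $\chi(q)=1$ at all other primes.

We have $\chi(n)=-1$, because $p^2\nmid n$. For $0<j<\kappa(n)$, we have
$\chi(n+jp)=(-1)^{e_j}\chi(q_j)=1$. The remaining integers of $(n,n^*)$ are
divisible neither by $p$ nor by any $q_j$, so $\chi$ equals $1$ there too. Thus
$\chi$ takes the value $-1$ on the product of $n$ with any set of integers in
$(n,n^*)$. No such product is a square, and $t_n\ge n^*-n$.\qed

\section{Square classes and nested intervals}\label{s4}

Regard the group of positive rationals modulo squares as a vector space over
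$\mathbb F_2$, written additively. Let $[m]$ be the class of $m$. Put
$$
E_n=\bigl\langle[m]\bigm| n<m<n^*\bigr\rangle,\qquad
\overline E_n=\bigl\langle[m]\bigm| n\le m\le n^*\bigr\rangle,\qquad
W=\bigl\langle[q]\bigm| q\le Y\bigr\rangle .
$$
If $[nn^*]\in E_n$, then $t_n\le n^*-n$. So Proposition \ref{three},
\textit{(ii)}, follows from Proposition \ref{chains}, \textit{(i)}, and the next
result.

\begin{prop}\label{classes}
(i) For all but $O(xL^{-1/8})$ integers $n\in\A$, we have $[nn^*]\in E_n+W$.

(ii) The set $\B$ of $n\in\A$ such that $[nn^*]\in E_n+W$ and
$[nn^*]\notin E_n$ has $O(x/Y)$ elements.
\end{prop}

\begin{proof}
\textit{(i)} Call a positive integer $r$ \emph{flanked} if each of the intervals
$[r-H,r)$ and $(r,r+H]$ contains a $Y$-smooth integer. We claim that
\begin{equation}\label{flanked}
\#\{r\le X\mid r\text{ is not flanked}\}\ll X/L\qquad(\sqrt x\le X\le x).
\end{equation}
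If $r$ is not flanked, then $(\xi,\xi+H-1]$ contains no $Y$-smooth integer,
either for all $\xi\in[r-H,r-H+1)$ or for all $\xi\in[r,r+1)$. Each of these
unit intervals arises from at most two values of $r$. They lie in $[1,X]$ except
for $O(H)$ values of $r$. So \eqref{flanked} follows from the theorem of
Hildebrand and Tenenbaum, with $\varepsilon=1/42$ and $Z=H-1$.

Let $m\le2x$ and $P(m)>y$. Call $m$ \emph{good} if every prime $q>Y$ dividing
$m/P(m)$ satisfies the two conditions
\begin{equation}\label{good}
qH<P(m),\qquad m/q\text{ is flanked}.
\end{equation}
The first condition implies that $P(m)^2\nmid m$. By \eqref{mertens}, the number
of $m$ for which it fails is at most
$$
2x\sum_{p>y}\frac1p\sum_{p/H\le q\le p}\frac1q
\ll\frac{x\log H}{\log y}\ll xL^{-1/7}\log L .
$$
A prime $q$ dividing $m/P(m)$ is at most $\sqrt{2x}$, so \eqref{flanked} applies
with $X=2x/q$. The number of $m$ for which the second condition fails is
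therefore
$$
\ll\sum_{q\le\sqrt{2x}}\frac{x}{qL}\ll\frac{x\log L}{L}.
$$
Since $n\mapsto n^*$ is injective, both $n$ and $n^*$ are good for all but
$O(xL^{-1/8})$ integers $n\in\A$.

Take such an $n$, and put $p=P(n)$. The exponent of $p$ in $nn^*$ is $2$, and the
classes of the primes $q\le Y$ lie in $W$. It remains to show that
$[q]\in E_n+W$ when $q\mid nn^*$ and $Y<q<p$. If $q\mid n$, choose a $Y$-smooth
integer $s\in(n/q,n/q+H]$. By \eqref{good},
$$
n<qs\le n+qH<n+p\le n^*.
$$
If $q\mid n^*$, choose a $Y$-smooth integer $s\in[n^*/q-H,n^*/q)$. Then
$$
n^*>qs\ge n^*-qH>n^*-p\ge n.
$$
In both cases $[q]=[qs]+[s]\in E_n+W$.

\textit{(ii)} We label the intervals $[n,n^*]$ so that two intervals with the
same label are never nested, as in the usual proof of Mirsky's theorem on
antichains. For $n\in\B$, put
$$
\ell(n)=\dim\,(W\cap\overline E_n).
$$
Write $[nn^*]=e+w$ with $e\in E_n$ and $w\in W$. Then $w\in\overline E_n$. Also
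$w\notin E_n$, because $[nn^*]\notin E_n$. Hence
\begin{equation}\label{jump}
0\le\dim\,(W\cap E_n)<\ell(n)\le\dim W\le Y.
\end{equation}
Suppose that $n,m\in\B$ satisfy $n<m$ and $m^*<n^*$. Then
$\overline E_m\subset E_n$, and \eqref{jump} gives $\ell(m)<\ell(n)$. So the
injective map $n\mapsto n^*$ is increasing on each level set of $\ell$. By
\eqref{jump} there are at most $Y$ level sets, and Proposition \ref{chains},
\textit{(ii)}, gives $|\B|\ll x/Y$.
\end{proof}

\section{Pairs of smooth numbers and the distribution of $\kappa$}\label{s5}

Each integer $n\ge2$ can be written in exactly one way as $n=pm$ with
$s_p(m)=1$. In this notation,
\begin{equation}\label{kappa}
\kappa(n)=\min\{j\ge1\mid s_p(m+j)=1\}.
\end{equation}
For $p\le x$, put $v(p)=\log x/\log p-1$, so that $x/p=p^{v(p)}$.

\begin{prop}\label{pairs}
Let $J$ be a set of at most two non-negative integers, let $0<\alpha<\beta$, and
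let $F$ be continuous on $[\alpha,\beta]$. As $x\to\infty$,
$$
\frac1x\sum_{\alpha<v(p)\le\beta}F\bigl(v(p)\bigr)
\sum_{m\le x/p}\ \prod_{j\in J}s_p(m+j)
\longrightarrow\int_\alpha^\beta F(v)\rho(v)^{|J|}\,\frac{dv}{1+v}.
$$
\end{prop}

\begin{proof}
Put $\Lambda=\log\bigl((1+\beta)/(1+\alpha)\bigr)$. We show that, for $F=1$, the
left-hand side lies between
\begin{equation}\label{bounds}
\rho(\beta)^{|J|}\Lambda+o(1)\quad\text{and}\quad\rho(\alpha)^{|J|}\Lambda+o(1).
\end{equation}
The proposition follows on applying this to the intervals of a fine subdivision
of $[\alpha,\beta]$.

The primes concerned are those in $[z_1,z_2)$, where $z_1=x^{1/(1+\beta)}$ and
$z_2=x^{1/(1+\alpha)}$. They satisfy $s_{z_1}\le s_p\le s_{z_2}$. It is
therefore enough to prove the bounds \eqref{bounds} for
$$
S=\frac1x\sum_{z_1\le p<z_2}\ \sum_{m\le x/p}f(m),\qquad
f(m)=\prod_{j\in J}s_z(m+j),
$$
where $z$ is $z_1$ or $z_2$.

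Exchange the two sums. The terms $m\le x/z_2$ contribute at most
$\pi(z_2)/z_2=o(1)$. For $x/z_2<m\le x/z_1$, the number of primes is
$\pi(x/m)+O(\pi(z_1))$, and these errors contribute $O(\pi(z_1)/z_1)=o(1)$. The
prime number theorem now gives
$$
S=\sum_{x/z_2<m\le x/z_1}\frac{f(m)}{m\log(x/m)}+o(1).
$$
The weights $1/(m\log(x/m))$ have sum $\Lambda+o(1)$.

Starting from the top, cut the range of $m$ into blocks $(X/\log X,X]$. One
incomplete block may remain, and its weight is $o(1)$. On each complete block,
$\log(x/m)$ is constant up to a factor $1+o(1)$, and
$\alpha\le\log X/\log z\le\beta$. The weighted mean of $f$ on the block is thus
$\rho(\log X/\log z)^{|J|}+o(1)$. This is trivial if $J$ is empty. It follows
from Dickman's theorem if $|J|=1$, and from \eqref{tera}, after a bounded shift
of $m$, if $|J|=2$. Since $\rho$ is non-increasing, we obtain \eqref{bounds}.
\end{proof}

We turn to Proposition \ref{three}, \textit{(iii)}. By the theorems of Mertens
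and Dickman, for fixed $\alpha,\beta>0$,
\begin{align}
\#\{2\le n\le x\mid v(P(n))\le\alpha\}&\le x\log(1+\alpha)+o(x),\label{small}\\
\#\{2\le n\le x\mid v(P(n))>\beta\}&=x\rho(1+\beta)+o(x).\label{large}
\end{align}
Apply Proposition \ref{pairs} with $J=\{0,1\}$ and $F=1$, then let $\alpha\to0$
and $\beta\to\infty$. In view of \eqref{kappa}, \eqref{small} and \eqref{large},
the set $\{\kappa=1\}$ has density $\delta$.

Now fix $k\ge2$, and define $\gamma>2$ by $\rho(\gamma)=1/(2k)$. Recall that
$(1+v)\rho'(1+v)=-\rho(v)$ for $v>0$, and that
$$
-\rho'(v)/\rho(v)\sim\log v,\qquad \log\rho(v)\sim-v\log v\qquad(v\to\infty)
$$
(see \cite[\S2]{ht}). These facts give $\gamma\log\gamma\asymp\log k$ and
\begin{equation}\label{int1}
\int_\gamma^\infty\frac{\rho(v)}{1+v}\,dv=\rho(1+\gamma)
\asymp\frac{\rho(\gamma)}{\gamma\log\gamma}\asymp\frac1{k\log k}.
\end{equation}
They also show that the derivative of $1/(v\rho(v)\log v)$ is asymptotic to
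$1/(v\rho(v))$. Hence
\begin{equation}\label{int2}
\int_{1/2}^\gamma\frac{dv}{(1+v)\rho(v)}
\ll\frac1{\rho(\gamma)\,\gamma\log\gamma}\ll\frac k{\log k}.
\end{equation}

\smallskip
\noindent\emph{Lower bound.} By \eqref{kappa}, the indicator of the conditions
$s_p(m)=1$ and $\kappa(pm)>k$ is at least
$$
s_p(m)-\sum_{j=1}^k s_p(m)s_p(m+j).
$$
Apply Proposition \ref{pairs} on $[\gamma,\beta]$ and let $\beta\to\infty$. Since
$k\rho(v)\le1/2$ for $v\ge\gamma$, the lower density of $\{\kappa>k\}$ is at
least
$$
\int_\gamma^\infty\frac{\rho(v)-k\rho(v)^2}{1+v}\,dv
\ge\frac12\rho(1+\gamma)\gg\frac1{k\log k}.
$$

\smallskip
\noindent\emph{Upper bound.} We count the integers $n=pm\le x$ with $s_p(m)=1$
and $\kappa(n)>k$. By \eqref{large} and \eqref{int1}, those with $v(p)>\gamma$
contribute $O(1/(k\log k))$ to the upper density. For large $x$ there are none
with $v(p)\le1/2$, because then $m+1\le\sqrt p+1\le p$.

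For the remaining range, put $d=\lfloor k/2\rfloor$ and
$$
N_p(r)=\sum_{j=1}^d s_p(r+j).
$$
If $s_p(m)=1$ and $\kappa(pm)>k$, then $N_p(r)=0$ on the block $m\le r<m+d$. For
a given $p$ these blocks are disjoint, and at most one of them extends beyond
$x/p$. The number of integers still to be counted is therefore at most
$$
\pi(x)+\frac1d\sum_{1/2<v(p)\le\gamma}\ \sum_{r\le x/p}
\Bigl(1-\frac{N_p(r)}{d\,\rho(v(p))}\Bigr)^2 .
$$
Expand the square and apply Proposition \ref{pairs} to each term. After division
by $x$, the expression tends to
$$
\frac1d\int_{1/2}^\gamma
\Bigl(-1+\frac{d\rho(v)+d(d-1)\rho(v)^2}{d^2\rho(v)^2}\Bigr)\frac{dv}{1+v}
=\frac1{d^2}\int_{1/2}^\gamma\frac{1-\rho(v)}{(1+v)\rho(v)}\,dv .
$$
By \eqref{int2}, this is $O(1/(k\log k))$. This completes the proof of
Proposition \ref{three}, and of Theorem \ref{main}.\qed

\begin{thebibliography}{9}
\small

\bibitem{bv} M. Balazard and O. Vel\'asquez Casta\~n\'on, \emph{Sur l'infimum
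des parties r\'eelles des z\'eros des sommes partielles de la fonction z\^eta de
Riemann}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 343--346.

\bibitem{bpz} H. M. Bui, K. Pratt and A. Zaharescu, \emph{A problem of
Erd\H{o}s--Graham--Granville--Selfridge on integral points on hyperelliptic
curves}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024), 309--323;
arXiv:2211.12467.

\bibitem{fl} J. B. Friedlander and J. C. Lagarias, \emph{On the distribution in
short intervals of integers having no large prime factor}, J. Number Theory
\textbf{25} (1987), 249--273.

\bibitem{gs} A. Granville and J. L. Selfridge, \emph{Product of integers in an
interval, modulo squares}, Electron. J. Combin. \textbf{8} (2001), R5.

\bibitem{guy} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed.,
Springer, 2004.

\bibitem{ht} A. Hildebrand and G. Tenenbaum, \emph{Integers without large prime
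factors}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), 411--484.

\bibitem{ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic
Number Theory}, 3rd ed., American Mathematical Society, 2015.

\bibitem{ter} J. Ter\"av\"ainen, \emph{On binary correlations of multiplicative
functions}, Forum Math. Sigma \textbf{6} (2018), e10; arXiv:1710.01195.

\end{thebibliography}

\end{document}
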